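\documentclass[secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Back-reaction and late decay in instant preheating for quintessence inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Instant preheating in quintessence inflation is usually restricted to couplings for which the heavy particles decay before they dominate, so that they cannot pull the inflaton back to the origin. Keeping the full back-reaction in the homogeneous equations, we prove that this restriction is unnecessary and find the one that replaces it. Let $\varepsilon\ll1$ be the initial ratio of the back-reaction force to the Hubble friction, and let $Le^L=2/\varepsilon$. The square of the Yukawa coupling may lie below the usual limit by a factor of order $\sqrt L\,e^{L^2/4}$, and this threshold is sharp up to an absolute constant factor. In the new region we obtain the frozen value of the inflaton and the reheating temperature with explicit error bounds. The temperature ranges from the MeV regime to $10^9$ GeV, without overproduction of gravitational waves. For fast decays we show that the inflaton obeys the Blasius boundary-layer equation, which gives the exact limiting threshold.
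\end{abstract}

\maketitle

\section{Introduction}

In quintessence inflation \cite{Spokoiny,pv} the inflaton $\varphi$ does not oscillate after inflation. It enters a kination regime and survives to act as dark energy, so the hot universe needs another origin. One of the standard proposals is the {\it instant preheating} of Felder, Kofman and Linde \cite{fkl0,fkl}. Particles of a field $\chi$ with mass $g|\varphi|$ are created when $\varphi$ crosses zero. They become heavy as the inflaton advances, and they decay into fermions through a Yukawa coupling $h$.

These particles also attract the inflaton, and if they are stable they bring it back to the origin \cite{fkl,beauty}. To prevent this, the authors of \cite{fkl} asked that they decay before the field turns back. Haro \cite{haro} required the decay to precede their domination and obtained, for the quadratic potential,
\begin{equation}\label{old}
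5\times10^{-6}\ll g<3\times10^2\,h^{4/3}.
\end{equation}
Together with the gravitino bound, which there reads $g\le3\times10^{-4}h^{4/13}$, this leaves a narrow region, with $h\gg10^{-6}$ and reheating temperatures above about $10^6$ GeV. The same requirement appears in the review \cite{review} and in the refined analysis \cite{haro23}, which gives $10^{-6}\le g\le3\times10^{-5}$. For $\alpha$-attractors, negligible back-reaction was imposed in \cite{ddo}. The recent work \cite{jak} includes it numerically at the fixed value $h=10^{-2}$, and \cite{klsy} mentions the possibility of trapping. We are not aware of any determination of the couplings for which the inflaton actually returns.

Here we make that determination. When the particles begin to dominate, the inflaton is already many Planck masses from the origin. Its coupling to them, $M_{pl}\,d\ln m_\chi/d\varphi=M_{pl}/\varphi$, is then weak, and it drifts back very slowly. Such a drift is familiar from scalar--tensor cosmology and coupled dark matter \cite{dn,amendola,fp}. What we add is a control of the whole evolution, from the creation of the particles to the end of their decay, precise enough to locate the threshold.

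As in \cite{haro}, the reheating temperature $T_R$ is that of the plasma when it starts to dominate, and we call it viable if it lies between $1$ MeV, for Big Bang Nucleosynthesis (BBN), and $10^9$ GeV, for the gravitino problem.

The paper is organized as follows. Section II sets up the equations and derives some exact relations. In Section III we find the return threshold for weak coupling, and in Section IV the reheating temperature when the particles dominate. Section V deals with fast decays, and Section VI with the viable couplings.

We use $\hbar=c=1$ and $M_{pl}\cong2.4\times10^{18}$ GeV. The decay rate is denoted by $\Gamma$, and thermalization is taken to be instantaneous.

\section{Instant preheating with back-reaction}

We take the model of \cite{fkl,haro}, in which the potential vanishes for $\varphi\ge0$ and $\chi$ has no bare mass. The inflaton crosses the origin at $t=0$ with velocity $v=\sqrt6H(0)M_{pl}$ and creates a number density $n(0)=(gv)^{3/2}/8\pi^3$ \cite{fkl}. While $\varphi>0$ one has
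\begin{gather}
\frac{d^2\varphi}{dt^2}+3H\frac{d\varphi}{dt}=-gn,\qquad
\frac{dn}{dt}+3Hn=-\Gamma n,\qquad
\frac{d\rho_r}{dt}+4H\rho_r=\Gamma g\varphi n,\nonumber\\
3M_{pl}^2H^2=\frac12\Big(\frac{d\varphi}{dt}\Big)^2+g\varphi n+\rho_r,\qquad
\Gamma=\frac{h^2g\varphi}{8\pi},\label{model}
\end{gather}
with $\rho_r(0)=0$. These are the equations of \cite{jak} for a canonical field with a flat potential. They treat the creation as instantaneous and the particles as non-relativistic. This requires the creation time $(gv)^{-1/2}$ to be shorter than the Hubble, stopping and decay times, that is, $g\gg H(0)/M_{pl}$, $g^2\ll8\pi^3$ and $h^2\ll8\pi$. As in those works, inhomogeneities and the one-loop vacuum potential are left out. We make no further approximation.

Introduce
\begin{equation}
s=3H(0)t,\quad u=\frac{a^3}{a^3(0)},\quad x=\sqrt{\frac32}\frac{\varphi}{M_{pl}},\quad
p=\frac uv\frac{d\varphi}{dt},\quad f=\frac{gnu}{3H(0)v},\quad r=\frac{2u^{4/3}\rho_r}{v^2}.
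\end{equation}
With a dot for $d/ds$, the system becomes
\begin{equation}\label{system}
\dot x=\frac pu,\qquad \dot p=-f,\qquad \dot f=-\delta xf,\qquad \dot r=2\delta x^2fu^{1/3},\qquad
\dot u^2=p^2+2xfu+ru^{2/3},
\end{equation}
with $x=r=0$, $u=p=1$ and $f=\varepsilon$ at $s=0$. The parameters are
\begin{equation}\label{parameters}
\varepsilon=\frac{6^{1/4}g^{5/2}}{24\pi^3}\sqrt{\frac{M_{pl}}{H(0)}},\qquad
\delta=\sqrt{\frac23}\,\frac{h^2g}{24\pi}\frac{M_{pl}}{H(0)},\qquad
A\equiv\frac\varepsilon\delta\cong0.194\,\frac{g^{3/2}}{h^2}\sqrt{\frac{H(0)}{M_{pl}}}.
\end{equation}
The upper bound in (\ref{old}) is the condition $A\lesssim1$. We say that the inflaton {\it returns} if $x$ vanishes at some $s>0$.

Differentiating the Friedmann equation gives $\ddot u=xf+\frac13ru^{-1/3}$. Since $xf=-\dot f/\delta$, this integrates to
\begin{equation}\label{UQ}
\dot u=U+Q,\qquad U=1+\int_0^sxf\,ds=1+AD,\qquad Q=\frac13\int_0^sru^{-1/3}ds,
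\end{equation}
where $D=1-f/\varepsilon$ is the fraction of particles that have decayed. In particular $U<1+A$, whatever the inflaton does.

Let a prime denote $d/d\ell$, with $\ell=\ln u$, and define
\begin{equation}
z=x'=\frac p{\dot u},\qquad \Omega=\frac{2xfu}{\dot u^2},\qquad q=\frac{ru^{2/3}}{\dot u^2},\qquad
\mu=\frac q{q+\Omega},\qquad \nu=\frac Q{\dot u}.
\end{equation}
The energy fractions of the inflaton, the particles and the radiation are $z^2$, $\Omega$ and $q$, and they add up to one. From (\ref{system}) and (\ref{UQ}),
\begin{equation}\label{basic}
z'=-\frac\Omega{2x}-z\Big(\frac\Omega2+\frac q3\Big),\qquad U'=\frac{\dot u\,\Omega}2,\qquad Q'=\frac{\dot u\,q}3 .
\end{equation}
The first equation is of the type studied in \cite{dn}. For $E=H/H(0)=\dot u/u$ and $G=\Gamma/3H$ one has
\begin{equation}\label{EG}
\frac{E'}E=-\frac{1+w}2,\qquad w=z^2+\frac q3\in[0,1],\qquad
G=\frac{\delta x}E=\frac{\Omega\,\dot u}{2A(1-D)}.
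\end{equation}
Thus there is no accelerated expansion while $x>0$. Also $E\le u^{-1/2}$, so $u\le(1+s/2)^2$ and $x\le\ell$, and the solution exists until the inflaton returns.

Three properties will be used repeatedly.
\begin{enumerate}
\item The momentum $p$ decreases strictly. There is therefore an {\it ascent}, with $p>0$, possibly followed by a {\it descent}. The turning point, if there is one, is labelled by the subscript $1$, and we write $X=x_1$. During the descent let $\zeta=-xz$. Since $d(-xp)/ds=xf-p^2/u\le\dot U$, we have $-xp<U$, and hence
\begin{equation}\label{zeta}
0\le\zeta<1-\nu\le1,\qquad (x^2)'=-2\zeta>-2.
\end{equation}
In physical variables, $\varphi^2+4M_{pl}^2\ln a$ always increases.

\item Call an instant {\it regular} if it belongs to the ascent, or to the descent with $x\ge\sqrt3$. Up to such an instant $xu^{1/3}$ increases, because on the descent $(\ln x)'=-\zeta/x^2>-1/3$. Then $\dot r=2\delta xu^{1/3}\dot U$ gives $r\le2\delta xu^{1/3}(U-1)$, which means $q/\Omega\le D/(1-D)$. Since $dQ=\frac23(q/\Omega)\,dU$, at regular instants
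\begin{equation}\label{regular}
q\le\mu\le D,\qquad Q\le\frac23\,\frac D{1-D}(U-1),\qquad \nu\le D.
\end{equation}

\item Suppose that $x$ stays above a positive constant at late times. Then $f$ decays exponentially, so $p$ converges and $r\to r_\infty\in(0,\infty)$. From $\dot u\ge\sqrt r\,u^{1/3}$ we see that $u$ grows at least as $s^{3/2}$. Consequently $x$ tends to a finite value $x_F$, and $q\to1$: the inflaton freezes in a radiation-dominated universe.
\end{enumerate}

\section{The return of the inflaton at weak coupling}

Define $L$ and $\Delta$ by
\begin{equation}\label{Delta}
Le^L=\frac2\varepsilon,\qquad \Delta=L^2+2\ln L-4\ln(1+A).
\end{equation}
Throughout this Section we assume $L\ge5$, which holds for $\varepsilon\le2.6\times10^{-3}$. Our main result is the following.
\begin{enumerate}
\item[(a)] If $\Delta\ge25$, the inflaton never returns. It freezes at some $x_F>0$ and radiation dominates. During the descent, if there is one, $x^2+2\ln x>\Delta-20$.
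\item[(b)] If $\Delta\ge25$ and $A\ge L^3$, there is a descent. At all times with $D\ge1/2$, and also for $x=x_F$,
\begin{equation}\label{frozen}
|x^2+2\ln x-\Delta|<20.
\end{equation}
\item[(c)] If $\Delta\le-60$, the inflaton returns in a finite time.
\end{enumerate}
Equivalently,
\begin{equation}\label{threshold}
1+A\le e^{-25/4}\sqrt L\,e^{L^2/4}\ \Longrightarrow\ \mbox{no return},\qquad
1+A\ge e^{15}\sqrt L\,e^{L^2/4}\ \Longrightarrow\ \mbox{return}.
\end{equation}
The proof rests on the quantity
\begin{equation}
\Phi=x^2+2\ln x-4\zeta+4\ln U.
\end{equation}
We first calculate it at the turning point, and then show that it hardly changes during the descent.

\

{\it The ascent.} Put $z=\tanh\theta$. Using $\Omega=(1-\mu)(1-z^2)$ and $q=\mu(1-z^2)$, the first equation in (\ref{basic}) becomes
\begin{equation}
(x+\ln x+2\theta)'=-\frac{\Omega}{x(1+z)}+\mu z\Big(\frac1x+\frac13\Big).
\end{equation}
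As $s\to0$ one has $1-z^2\sim2\varepsilon x$, so $\ln x+2\theta\to\ln(2/\varepsilon)=L+\ln L$. Since $\Omega\,d\ell/x=-2\,dp/\dot u$, we get the exact identity
\begin{equation}\label{ascent}
x+\ln x+2\theta=L+\ln L-J+I,\qquad J=2\int_p^1\frac{dp}{\dot u+p},\qquad I=\int_0^x\mu\Big(\frac1x+\frac13\Big)dx\ge0 .
\end{equation}
Because $\dot u\ge1$, we have $J\le2\ln\frac2{1+p}$ and $2\theta\le\ln\frac{1+p}{1-p}$. Therefore
\begin{equation}\label{lowerx}
xe^x\ge\frac{1-p^2}4\,Le^L,\qquad\mbox{and hence}\qquad x\ge L+\ln\frac{1-p^2}4 .
\end{equation}
The second inequality is trivial for $x\ge L$, and follows from the first otherwise.

Suppose that there is a turning point, and insert (\ref{lowerx}) in $U=1+\int_p^1x\,dp$. At $p=0$ this gives $U_1\ge L-1$. For general $p$, write $k=1-p$ and use $1-p^2\ge k$ to find
\begin{equation}
\dot u+p\ge2+k(L-2-\ln4)+k\ln k\ge\frac32+ck,\qquad c=L-\frac72 .
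\end{equation}
It follows that
\begin{equation}
LJ_1\le2\Big(1+\frac7{2c}\Big)\ln\Big(1+\frac{2c}3\Big)\le2\ln\frac{2L}3+\frac{14}3<2\ln L+4 .
\end{equation}
At the turning point $\theta=0$, so (\ref{ascent}) reads
\begin{equation}\label{turn}
(L-X)+\ln(L/X)=J_1-I_1 .
\end{equation}
In particular $X\ge L-J_1>L-3/2$. If $X<L$, then $L^2-X^2+2\ln(L/X)\le2LJ_1$, and this inequality is trivial if $X\ge L$. Using $U_1\ge4L/5$, we conclude that
\begin{equation}\label{Philow}
\Phi_1=X^2+2\ln X+4\ln U_1>L^2+2\ln L-9 .
\end{equation}

For the opposite bound assume $A\ge L^3$. On the ascent $\mu\le D=(U-1)/A\le x/A$. As long as $x\le L+1$, this gives $I\le(x+x^2/6)/L^3<1/(2L)$, and then (\ref{ascent}) prevents $x$ from reaching $L+1$. Hence $D<0.05$ during the whole ascent, so $f>0.95\,\varepsilon$ and the turning point exists.

Moreover (\ref{regular}) gives $Q<1$, so that $\dot u+p\le3+Lk$ and $J_1\ge\frac2L\ln(1+L/3)$. Therefore
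\begin{equation}
J_1-I_1>j\equiv\frac{2\ln L-3}L,\qquad 0<j<\frac16 .
\end{equation}
By (\ref{turn}), $X<L$ and $(L-X)(1+1/X)>j$. Together with $X>L-3/2$ this yields
\begin{equation}
L^2-X^2>j\,\frac{X(L+X)}{X+1}>j(2L-4)>4\ln L-7 .
\end{equation}
Finally $U_1\le1+X<6L/5$, so
\begin{equation}\label{Phiup}
\Phi_1<L^2+2\ln L+8\qquad(A\ge L^3).
\end{equation}

\

{\it The descent.} From (\ref{basic}) one obtains
\begin{equation}\label{zetanu}
\zeta'=\frac\Omega2(1-\zeta)-z^2-\frac{\zeta q}3,\qquad
\nu'=\frac{(1-\nu)q}3-\frac{\nu\Omega}2,\qquad
(\ln U)'=\frac\Omega{2(1-\nu)} .
\end{equation}
Using $z^2=\zeta^2/x^2$ and $z^2+\Omega+q=1$, the leading terms of $\Phi'$ cancel and leave
\begin{equation}\label{Phiprime}
\Phi'=\frac{2\nu\Omega}{1-\nu}-\frac23\zeta q-\frac{2\zeta(1-\zeta)^2}{x^2}.
\end{equation}
We now integrate from the turning point to any instant with $x\ge\sqrt3$. Since $\nu\le D$ and $U=1+AD$,
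\begin{equation}\label{int1}
\int\frac{\nu\Omega}{1-\nu}\,d\ell=2\int\nu\,\frac{dU}U\le2\int_0^1\frac{AD\,dD}{1+AD}\le2 .
\end{equation}
By (\ref{zeta}) and (\ref{zetanu}),
\begin{equation}\label{int2}
\zeta q\le(1-\nu)q=3\nu'+\frac32\nu\Omega,\qquad\mbox{so}\qquad\int\zeta q\,d\ell\le6 .
\end{equation}
For the last term of (\ref{Phiprime}), multiply by $1=\Omega+q+z^2$ and use (\ref{zetanu}):
\begin{equation}
\zeta(1-\zeta)^2\le\Omega(1-\zeta)+\zeta q+z^2=2\zeta'+3z^2+\frac53\zeta q .
\end{equation}
As $x^{-2}$ increases and $\zeta_1=0$, an integration by parts gives $\int\zeta'x^{-2}d\ell\le1/3$. Since $|z|\le1/x$, we also have $\int z^2x^{-2}d\ell\le\int_{\sqrt3}^\infty x^{-3}dx=1/6$. Hence
\begin{equation}\label{int3}
\int\frac{\zeta(1-\zeta)^2}{x^2}\,d\ell\le\frac23+\frac12+\frac{10}3=\frac92 .
\end{equation}
By the first relation in (\ref{int2}), the first two terms of (\ref{Phiprime}) add up to at least $-2\nu'$. With (\ref{int1}) and (\ref{int3}) we arrive at
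\begin{equation}\label{almost}
-11\le\Phi-\Phi_1\le4\qquad\mbox{as long as }x\ge\sqrt3 .
\end{equation}

We can now prove (a). If there is no turning point, $x$ increases forever and property 3 applies. Otherwise (\ref{Philow}), (\ref{almost}) and $U<1+A$ give $x^2+2\ln x>\Delta-20\ge5$ as long as $x\ge\sqrt3$. At $x=\sqrt3$ the left-hand side equals $3+\ln3<5$, so this value is never reached, and property 3 applies again.

For (b), an instant with $D\ge1/2$ belongs to the descent and has $U\ge(1+A)/2$. Then (\ref{Phiup}), (\ref{almost}) and $\zeta<1$ give $x^2+2\ln x<\Delta+16+4\ln2<\Delta+19$. The lower bound was obtained in (a).

\

{\it The return.} Let $\Delta\le-60$, which implies $A\ge L^3$. During the descent, and while $x\ge\sqrt3$, (\ref{Phiup}) and (\ref{almost}) give $4\ln U<L^2+2\ln L+12$. That is,
\begin{equation}\label{small}
U<e^{-12}(1+A),\qquad D<e^{-12}.
\end{equation}
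If $x$ stayed above $\sqrt3$, then $D$ would tend to one. So $x$ reaches $\sqrt3$ at some $\ell_2$, with (\ref{small}) still valid.

For $\ell\ge\ell_2$, all earlier values of $xu^{1/3}$ are at most $\sqrt3\,u^{1/3}(\ell)$. Thus $r\le2\sqrt3\,\delta u^{1/3}(U-1)$, and $q\le2\sqrt3\,\delta/E$. Using $E'/E\ge-1$, (\ref{EG}) and $\dot u_2\le U_2/(1-D_2)$, we get
\begin{equation}
q\le2G_2\,e^{\ell-\ell_2}\le\frac{U_2}{A(1-D_2)^2}\,e^{\ell-\ell_2}<1.1\,e^{\ell-\ell_2-12}.
\end{equation}
So $q<0.1$ for $\ell-\ell_2\le9.2$. In this interval, whenever $|z|\le1/3$,
\begin{equation}
|z|'=\frac\Omega2\Big(\frac1x-|z|\Big)-\frac{|z|q}3\ge\frac12\Big(\frac89-\frac1{10}\Big)\Big(\frac1{\sqrt3}-\frac13\Big)-\frac1{90}>\frac1{12}.
\end{equation}
Unless $x$ has already vanished, $|z|$ therefore reaches $1/3$ before $\ell_2+4$ and does not fall below it again. Then $x$ vanishes before $\ell_2+4+3\sqrt3<\ell_2+9.2$. This proves (c).

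\begin{remark}
The constants in (\ref{threshold}) have not been optimized, and we make no claim for $-60<\Delta<25$. The dependence on $L$, including the prefactor $\sqrt L$, is exact. Up to a bounded factor, the critical Yukawa coupling is
\begin{equation}
h_{ret}\sim g^{3/4}\left(H(0)/M_{pl}\right)^{1/4}L^{-1/4}e^{-L^2/8}.
\end{equation}
Condition (\ref{old}) keeps only the first two factors.
\end{remark}

\section{Reheating after the domination of the heavy particles}

In this Section we assume
\begin{equation}\label{hyp}
A\ge100,\qquad\Delta\ge50,
\end{equation}
which forces $L>8$. We will show that $q$ crosses $1/2$ exactly once. At that moment, labelled by $R$,
\begin{equation}\label{ratio}
1.4<\frac{\Gamma_R}{H_R}<2.3 .
\end{equation}
This is the analogue of the familiar result for a particle of constant mass \cite{st}, but here the mass and the decay rate are dynamical.

By (a), every instant is regular. Let $s_0$ be the instant with $U=5$. It belongs to the ascent, since $U_1\ge L-1>7$. There $D=4/A\le0.04$, so (\ref{EG}) and (\ref{regular}) give $q\le0.04$ and $G<0.03$. Before $s_0$ one also has $q\le0.04$.

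At $s_0$ we have $4=\int_p^1x\,dp\le xk$. Then (\ref{lowerx}) gives $x^2e^x\ge Le^L$, and therefore $x\ge L-\ln L>5$. For the rest of the ascent $x$ increases and $z\le1/U\le1/5$. On the descent (a) gives $x>5$, and so $|z|=\zeta/x<1/5$.

The evolution of $G$ and $q$ follows from (\ref{model}) and (\ref{EG}):
\begin{gather}
\frac{G'}G=\frac{3+q}6+\frac{z^2}2+\frac zx,\qquad
-\frac1{50}\le\frac{z^2}2+\frac zx\le\frac3{50}\quad(s\ge s_0),\label{Gprime}\\
q'=\Omega\Big(G-\frac q3\Big)+\frac23qz^2=(1-q)\Big(G-\frac q3\Big)+z^2(q-G).\label{qprime}
\end{gather}
For the lower bound in (\ref{Gprime}), note that on the descent the expression equals $(\zeta^2/2-\zeta)/x^2$.

Let $Y=q/(1-q/2)$, so that $Y'=q'/(1-q/2)^2$. We claim that, from $s_0$ until $q$ first reaches $1/2$,
\begin{equation}\label{barriers}
0.75\,Y-0.031<G<1.1\,Y+0.03 .
\end{equation}
This holds at $s_0$. At a first contact with the upper barrier we would have $q\le G(1-q/2)/1.1$ and $\Omega\ge0.96-q$. The first form of (\ref{qprime}) then gives
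\begin{align}
\frac{6(1-q/2)^2}G\,(1.1\,Y'-G')&\ge(0.96-q)(4.6+q)-(3.36+q)(1-q/2)^2\nonumber\\
&=1.056-1.28q-0.84q^2-0.25q^3 .
\end{align}
At a first contact with the lower barrier we would have $q\ge\frac43G(1-q/2)$. The second form of (\ref{qprime}) gives $q'\le(1-q)G-q\left(\frac{1-q}3-\frac1{25}\right)$, and thus
\begin{equation}
\frac{600(1-q/2)^2}G\,(G'-0.75\,Y')\ge14-26q+72q^2+25q^3 .
\end{equation}
Both polynomials are positive on $[0,1/2]$, so neither contact can occur.

Since $q\to1$, the value $q=1/2$ is reached. There $Y=2/3$, and (\ref{barriers}) gives $0.469<G<0.764$, which is (\ref{ratio}). Afterwards $G$ keeps increasing, so (\ref{qprime}) shows that $q'>0$ whenever $q=1/2$. The crossing is therefore unique.

At the crossing $\frac{\pi^2}{30}g_*T_R^4=\frac32H_R^2M_{pl}^2$, where $g_*$ is the number of relativistic degrees of freedom. Hence
\begin{equation}\label{TR}
T_R=C\left(\frac{45}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_RM_{pl}},\qquad 0.659<C<0.846,
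\end{equation}
or, to within $15\%$,
\begin{equation}\label{TRnum}
T_R\cong1.5\times10^{17}\left(\frac{106.75}{g_*}\right)^{1/4}h\sqrt{g\,x_R}\ \mbox{ GeV}.
\end{equation}

It remains to determine $x_R$. By (\ref{regular}), $D_R\ge1/2$. So for $A\ge L^3$, $x_R$ satisfies (\ref{frozen}).

For $100\le A<L^3$ one has $x_R=L+O(\ln L)$. The lower bound follows from $x\ge L-\ln L$ on the ascent after $s_0$, and from (a) on the descent. For the upper bound, $e^x\le u\le\dot u^2/(2xf)$ gives $xe^x<7.1\,Le^L$ at $s_0$, so $x<L+2$ there. On the rest of the ascent $dx\le d\ell/\dot u$ and $(\ln\dot u)'=\Omega/2+q/3\ge8/25$. Thus $x$ grows by at most $\frac{25}8\int_5^\infty d\dot u/\dot u^2=\frac58$, and $x<L+3$ at all times.

\section{Fast decay and the Blasius equation}

We now drop the assumption $L\ge5$. Put $F=\sqrt\delta\,x$ and $\sigma=\sqrt\delta\,s$. The first three equations in (\ref{system}) are equivalent to
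\begin{equation}\label{volterra}
uF_\sigma=p=1-\kappa\int_0^\sigma\exp\Big(-\int_0^{\tau}F\Big)d\tau,\qquad
\kappa=\frac\varepsilon{\sqrt\delta}=\frac{g^2}{\sqrt8\,\pi^{5/2}h}.
\end{equation}
Note that $\kappa$ does not depend on the scale of inflation.

Since $1\le u\le e^{\sigma/\sqrt\delta}$, the expansion disappears as $\delta\to\infty$ at fixed $\kappa$. By Gronwall's inequality, on bounded intervals and for as long as $F\ge0$, the pair $(F,p)$ converges uniformly to $(\bar F,\bar F_\sigma)$, where $\bar F$ solves (\ref{volterra}) with $u=1$. Differentiating twice,
\begin{equation}\label{blasius}
\bar F_{\sigma\sigma\sigma}+\bar F\bar F_{\sigma\sigma}=0,\qquad \bar F(0)=0,\quad\bar F_\sigma(0)=1,\quad\bar F_{\sigma\sigma}(0)=-\kappa .
\end{equation}
This is the Blasius equation.

The solution $S$ of (\ref{blasius}) with $S_\sigma(\infty)=0$ describes the boundary layer on a moving plate, introduced by Sakiadis \cite{sakiadis} and solved by a convergent series in \cite{brw}. In the normalization $2y_{\eta\eta\eta}+yy_{\eta\eta}=0$ used there, $y_{\eta\eta}(0)=-0.44375$. Since $S(\sigma)=y(\sqrt2\,\sigma)/\sqrt2$, this solution corresponds to $\kappa=\kappa_S\cong0.6276$, and it satisfies $\kappa_S\int_0^\infty\exp(-\int_0^\tau S)\,d\tau=1$. The equality $\kappa=\kappa_S$ means
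\begin{equation}
h=h_S\cong\frac{g^2}{31.05}.
\end{equation}
We will prove two statements.
\begin{enumerate}
\item For every $\delta$, if $h<h_S$ the inflaton turns back.
\item For fixed $\kappa\neq\kappa_S$ and sufficiently large $\delta$, the inflaton returns if $h<h_S$, and moves forward forever if $h>h_S$.
\end{enumerate}

Let $\kappa>\kappa_S$, and suppose that $p$ is always positive. Then $F_\sigma\le p$, and so $F<S$ for small $\sigma>0$. As long as $F\le S$, equation (\ref{volterra}) gives
\begin{equation}\label{comparison}
F_\sigma\le p\le1-\kappa\int_0^\sigma\exp\Big(-\int_0^\tau S\Big)d\tau<S_\sigma ,
\end{equation}
so $F$ never catches up with $S$. But the third member of (\ref{comparison}) tends to $1-\kappa/\kappa_S<0$, a contradiction. This proves the first statement.

The same comparison applies to $\bar F$, whatever the sign of its derivative, and shows that $\bar F$ becomes negative at a finite $\sigma$. By the convergence above, the inflaton returns when $\delta$ is large.

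For $\kappa<\kappa_S$ the comparison is reversed, and $\bar F_\sigma\ge1-\kappa/\kappa_S>0$. We can then choose $\sigma_0$ such that
\begin{equation}
\frac{\kappa}{F(\sigma_0)}\exp\Big(-\int_0^{\sigma_0}F\Big)<p(\sigma_0)
\end{equation}
holds for $\bar F$, and therefore for all large $\delta$. While $p>0$ the function $F$ increases, so the left-hand side bounds the momentum lost after $\sigma_0$. Hence $p$ never vanishes, which completes the proof.

\begin{remark}
For $H(0)=3\times10^{-6}M_{pl}$ and $h=h_S$ one has $\delta\cong3.7g^5$. The second statement is thus relevant for $g\gtrsim1$ or for lower scales of inflation. The first has no such restriction.
\end{remark}

\section{Viable couplings}

We take $H(0)=3\times10^{-6}M_{pl}$, as in \cite{haro}. Then $\varepsilon\cong1.21g^{5/2}$ and $A\cong3.36\times10^{-4}g^{3/2}/h^2$. Three constraints have to be examined.
\begin{enumerate}
\item The inflaton must not return. For $g=10^{-4}$ one has $L\cong20.5$, and (\ref{threshold}) guarantees this down to $h\cong3\times10^{-27}$. Condition (\ref{old}) would require $h\gtrsim10^{-5}$.

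\item Gravitational waves must not spoil BBN. The quantity $r_\infty$ is the heating efficiency of \cite{rw,haro}, and it has to exceed $6\times10^{-3}(H(0)/M_{pl})^2\cong5\times10^{-14}$. Under (\ref{hyp}) we have $\dot u_R>A/2$, $E_R>\delta x_R/0.77$ and $x_R>5$. Therefore
\begin{equation}
r_\infty\ge r_R=\tfrac12\,\dot u_R^{4/3}E_R^{2/3}>0.23\,(A\varepsilon x_R)^{2/3}>14\,\varepsilon^{2/3}.
\end{equation}
For $g\ge10^{-5}$ this exceeds $7\times10^{-8}$, so the constraint holds with six orders of magnitude to spare.

\item The temperature (\ref{TRnum}) must lie between $1$ MeV and $10^9$ GeV.
\end{enumerate}

The following values come from evaluating (\ref{Delta}), (\ref{frozen}) and (\ref{TRnum}). We use $g_*=10.75$ in the third line and $g_*=106.75$ in the others.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$g$&$h$&$L$&$A$&$\Delta$&$x_R$&$T_R$ (GeV)\\
\hline
$10^{-4}$&$10^{-7}$&$20.5$&$3.4\times10^4$&$385$&$19.5$&$7\times10^8$\\
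$10^{-4}$&$10^{-13}$&$20.5$&$3.4\times10^{16}$&$274$&$16.4$&$6\times10^2$\\
$10^{-4}$&$10^{-18}$&$20.5$&$3.4\times10^{26}$&$182$&$13.3$&$10^{-2}$\\
$10^{-3}$&$10^{-10}$&$15.1$&$1.1\times10^{12}$&$121$&$10.8$&$1.6\times10^6$\\
$5\times10^{-3}$&$2\times10^{-8}$&$11.3$&$3.0\times10^8$&$55$&$7.1$&$6\times10^8$\\
\hline
\end{tabular}
\end{center}
Every line satisfies (\ref{hyp}) and $A\ge L^3$, and remains viable when the error bounds are included. The mass of the particles stays below $0.06M_{pl}$, so the requirement of sub-Planckian masses in \cite{haro23} is also met. All five points are excluded by (\ref{old}).

\section{Conclusions}

We have shown that in instant preheating the heavy particles may dominate the universe for a long time without bringing the inflaton back to the origin. The condition $A\lesssim1$ used in \cite{haro,review,haro23} is replaced by $A\lesssim\sqrt L\,e^{L^2/4}$, which is necessary and sufficient up to an absolute constant factor. For fast decays the threshold tends to $h\cong g^2/31.05$, a value fixed by the Sakiadis boundary layer.

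In the new region the reheating temperature is given by (\ref{TRnum}). For $g=10^{-4}$ the allowed Yukawa coupling extends down to about $10^{-19}$, fourteen orders of magnitude below the previous limit, and $T_R$ reaches the MeV regime. The gravitino bound can be met with $g$ as large as $5\times10^{-3}$. Equation (\ref{frozen}) also gives the frozen value of the inflaton, which is the initial condition for the quintessence epoch.

These results concern the homogeneous system (\ref{model}), with a flat potential and a mass linear in the inflaton. They do not cover the saturating masses of $\alpha$-attractors or the growth of inhomogeneities during the matter era. For $A<100$ we have treated only the question of return; the temperature for $A\lesssim1$ is given in \cite{haro,haro23}.

\end{document}
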